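# How slowly a quantum storm blows over

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional quantum turbulence decays through vortex–antivortex annihilation, and rate laws of order 2, 3, 7/2 and 4 in the vortex number $N$ have been fitted to it. This article proves bounds on the rate for the point-vortex model in a periodic box, with mutual friction $\alpha$ and annihilation distance $\xi$. No kinetic or ergodic hypothesis is made. For a dilute random cloud, the probability of any annihilation by time $t$ is at most $Ct[\alpha N^2+N^{7/2}\xi^3\ln^{3/2}(1/\xi)]$. Without friction, every law of order below 7/2 is therefore excluded. With friction, we obtain the initial two-body coefficient exactly, bound the whole distribution of the vortex number, and show that the cloud dies out exponentially fast.

## 1. Introduction

A storm blows over when its swirls are gone. In a flattened Bose–Einstein condensate the swirls are quantized vortices, and away from the edge a vortex can vanish only by meeting an antivortex. Friction with the thermal cloud can bring the two together, and so can the stirring of the other vortices. Our question is how effective each of these can be.

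In their review of turbulent condensates, Parker, Allen, Barenghi and Proukakis [1] describe the decay by the empirical law

$$\frac{dN}{dt}=-\Gamma_1N-\Gamma_2N^2. \tag{1}$$

The first term represents drift out of the trap. The second represents annihilation, which dominates as the temperature goes to zero. We show that, in the dilute point-vortex model, a quadratic term can come only from friction. Stirring cannot sustain a two-body loss, or even a three-body loss.

We trace the history of the problem (Section 2), set out the model (Section 3) and state the results (Section 4). The proofs rest on fluxes in phase space (Section 5) and on the energy of a dressed dipole (Section 6). We then turn to published measurements (Section 7) and close with an outlook (Section 8).

## 2. Origins

Kwon *et al.* [2] introduced Eq. (1) to fit their experiment, and Stagg *et al.* [3] found the same form in damped Gross–Pitaevskii simulations. Later simulations questioned it at low temperature. Groszek *et al.* [4] added cubic and quartic terms, Cidrim *et al.* [5] proposed a quartic term, and Karl and Gasenzer [6] proposed the exponent 7/2. Baggaley and Barenghi [7] found a quartic law without damping, and a cubic followed by a quadratic law with it. Groszek, Davis and Simula [8] found that two different rate equations fit the same data equally well, while Kanai and Zhang [9] reported a change from four-body to three-body loss as sound accumulates. These exponents rest on fits and scaling arguments.

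The role of vortex motion is isolated by the point-vortex model with removal of close pairs [10,11]. Simulating this model, Kim, Kwon and Shin [12] found a decay rate linear in the friction and insensitive to the annihilation distance.

Less has been proved. The argument of Dürr and Pulvirenti [13] bounds the probability of an approach to distance $\xi$ by $C(N,t)/\ln(1/\xi)$. For signed particles with Brownian noise, van Meurs, Peletier and Slangen [14] obtain a mean-field limit without annihilation and raise the question of including it.

We borrow several ideas. The combination of Liouville's theorem with a function that detects close approaches is from Ref. [13]. Bounding a reaction rate by a flux in phase space goes back to Wigner [15] and Keck [16], and our two-body constant is the vortex analogue of Langevin's recombination coefficient [17]. The three-vortex invariants, and the fact that scattering off one vortex preserves the size of a dipole, are known [18,19]. Zbarsky [20] used nearly conserved cluster energies to exclude collapse. The new step is a many-vortex function in whose evolution the three-body terms cancel.

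## 3. Theory

Take a periodic square of side $L$. We measure lengths in units of $L$ and times in units of $mL^2/\hbar$, so that the circulation quantum $\kappa=h/m$ becomes $2\pi$. Distance on the torus is written $|x|$. Let $\varphi$ be the even solution of $\nabla^2\varphi=2\pi(\delta-1)$ for which $\varphi(x)-\ln|x|$ vanishes at the origin. Put $K=\nabla\varphi$, and let $J$ denote rotation by $\pi/2$.

There are $N=2n$ vortices with charges $q_i=\pm1$, $n$ of each sign. They move according to

$$\dot x_i=(J+\alpha q_i)E_i,\qquad E_i=\sum_{k\ne i}q_kK(x_i-x_k),\qquad 0\le\alpha\le1. \tag{2}$$

An opposite-signed pair is removed when its separation reaches $\xi$. This is the model of Refs. [11,12] with periodic boundaries.

Minus the energy is $U=\sum_{i<k}q_iq_k\varphi(x_i-x_k)$, and

$$\nabla_iU=q_iE_i,\qquad \dot U=\alpha\sum_i|E_i|^2\ge0 .$$

While opposite separations exceed $\xi$, the second relation keeps like-signed vortices apart. The motion therefore continues until the next annihilation.

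Fix $B\ge1$ such that $|x|/B\le e^{\varphi(x)}\le B|x|$, and set

$$M=8B^3,\qquad \rho=4BM^2\xi,\qquad \Lambda=\ln(1/\xi).$$

Throughout, $C$ denotes an absolute constant, $\xi$ is smaller than an absolute constant, and $\pi N\rho^2\le\frac12$.

The initial positions are uniformly random, subject to all separations exceeding $\rho$. Let $Z$ be the volume of this set of configurations. Placing the vortices one at a time gives $Z\ge(1-\pi N\rho^2)^N$, so

$$\ln(1/Z)\le CN^2\xi^2. \tag{3}$$

Near the origin $K(x)=x/|x|^2+O(|x|)$, and everywhere $|K|\le C/|x|$ and $|\nabla K|\le C/|x|^2$. For $r=|x-x'|\le\rho$ it follows that

$$\int|K(x-y)-K(x'-y)|\,dy\le Cr\ln\frac1r,\qquad \int|\varphi(x-y)-\varphi(x'-y)|^2dy\le Cr^2\ln\frac1r. \tag{4}$$

Indeed, the disc $|y-x|\le2r$ contributes $O(r)$ and $O(r^2)$ respectively. Outside it, the integrands are at most $Cr/|y-x|^2$ and $Cr^2/|y-x|^2$.

## 4. Characteristics

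### 4.1 The number of annihilations

Let $\nu(t)$ count the annihilations up to time $t$. With a sufficiently large absolute constant $C_1$, put

$$\lambda_0=4\pi\alpha,\qquad \lambda=\lambda_0+C_1N\xi(\alpha+\xi\Lambda).$$

**Theorem 1.** *For $0\le l\le n$ and $k=n-l$,*

$$\mathbb P(\nu(t)\ge l)\le\frac1Z\,\frac{(n^2\lambda t)^l}{l!}, \tag{5}$$

$$\mathbb P(\nu(t)=l)\le\frac1Z\,\frac{n!}{k!}\binom nk e^{-\lambda_0kt}\left[\lambda\,\frac{1-e^{-\lambda_0t}}{\lambda_0}\right]^l, \tag{6}$$

*where the bracket means $\lambda t$ if $\alpha=0$. Moreover,*

$$\mathbb E\,\nu(t)\le e\,n^2\lambda t+\ln(1/Z). \tag{7}$$

*For fixed $N$ and $\alpha>0$, $\mathbb E\,\nu(t)/t$ tends to $n^2\lambda_0$ when first $\xi\to0$ and then $t\to0$.*

In physical units, the last statement gives the initial two-body coefficient

$$\Gamma_2=\alpha\kappa/L^2 .$$

By Eq. (7), in the limit $\xi\to0$ no amount of chaotic stirring raises the mean loss above $e\,\Gamma_2N^2t$. By Eq. (6), for $\alpha>0$ all vortices disappear almost surely, and their mean number is at most a constant, depending on $N$, $\alpha$ and $\xi$, times $\exp(-2\alpha\kappa t/L^2)$.

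### 4.2 The first annihilation

At $\alpha=0$, Theorem 1 still allows a three-body rate $N^3\xi^2\Lambda$. Our main result removes it. Let $\tau$ be the time of the first annihilation.

**Theorem 2.** *If $N\xi\le1$, then for all $t\ge0$,*

$$\mathbb P(\tau\le t)\le Ct\left(\alpha N^2+N^{7/2}\xi^3\Lambda^{3/2}\right). \tag{8}$$

Since $\tau$ is the first time that an opposite pair comes within $\xi$, the theorem is independent of what happens inside that distance.

### 4.3 The order of the decay

Without friction, the only scales in a local rate law are $\kappa$, $\xi$ and the vortex density. A law of order $p$ must therefore read $dN/dt=-cN^p\xi^{2p-4}$. It predicts a half-life of order $N^{1-p}\xi^{4-2p}$. By Theorem 2, the probability of even one annihilation in that time is at most a constant times

$$N\,(N\xi^2)^{7/2-p}\Lambda^{3/2}.$$

For $p<7/2$ this vanishes as $\xi\to0$, both at fixed $N$ and when $N$ grows as a small power of $1/\xi$. All such laws are thus false for the dilute frictionless model, even with logarithmic corrections.

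With friction, Eq. (6) gives $\mathbb P(\tau>t)\le Z^{-1}e^{-2\pi\alpha Nt}$. If $N\xi\le1$ and $\alpha\ge N^{3/2}\xi^3\Lambda^{3/2}$, the median of $\tau$ therefore lies between $1/(C\alpha N^2)$ and $C/(\alpha N)$. At fixed $N$ it scales as $1/\alpha$, down to frictions of order $\xi^3\Lambda^{3/2}$.

## 5. Fluxes

### 5.1 Liouville's theorem

Away from collisions $\nabla\cdot K=-2\pi$. By neutrality, the vector field (2) then has divergence $2\pi\alpha N\ge0$. We use two regions of phase space:

- $D$, where all opposite separations exceed $\xi$;
- $\Omega\subset D$, where in addition all like separations exceed $\xi^2$.

**Lemma.** *Start the flow in either region with density at most $c$, and stop it on exit. The density of unstopped trajectories at time $s$ is at most $ce^{-2\pi\alpha Ns}$. On the face where the pair $i,j$ has its limiting separation $r$, the law of the exit time and position is at most*

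$$ce^{-2\pi\alpha Ns}\,(-\dot r)_+\;ds\;r\,d\theta\,dx_i\prod_{k\ne i,j}dx_k ,$$

*where $\theta$ is the direction of $x_i-x_j$. Exits through two faces at once have probability zero.*

*Proof.* The flow is injective with Jacobian $e^{2\pi\alpha Ns}$, which gives the first claim. The map from exit time and position to initial position has Jacobian $e^{-2\pi\alpha Ns}|\dot r|$ in the stated coordinates, and $\dot r\le0$ at a first exit. The area formula gives the second claim. Intersections of faces have codimension two, so their backward orbits have zero volume. ∎

For a set $S$ of vortices, write

$$e_S(x_i)=\sum_{l\notin S,\ l\ne i}q_lK(x_i-x_l)$$

for the field of the remaining ones. For an opposite pair $P=\{i,j\}$ with $q_i=1$ and $z=x_i-x_j$, Eq. (2) gives

$$\dot z=-2\alpha K(z)+J[e_P(x_i)-e_P(x_j)]+\alpha[e_P(x_i)+e_P(x_j)]. \tag{9}$$

On the circle $|z|=\xi$ the field $K$ points outward, with total flux $2\pi(1-\pi\xi^2)$. We integrate over $x_i$ and $\theta$, using Eq. (4) and the integrability of $K$. For *every* placement of the other vortices,

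$$\iint(-\dot r)_+\,\xi\,d\theta\,dx_i\le4\pi\alpha+CN\xi^2\Lambda+C\alpha N\xi\le\lambda . \tag{10}$$

### 5.2 Proof of Theorem 1

Fix the ordered list of the first $l$ pairs to annihilate. There are $(n!/k!)^2$ such lists. Let the annihilation times be $s_1<\dots<s_l$.

Between annihilations, the Lemma multiplies the bound on the density by $e^{-\lambda_0jt'}$, where $j$ pairs are present for a time $t'$. At each annihilation we integrate out the departing pair. By Eq. (10), this multiplies the bound by $\lambda\,ds$. The density of the survivors at time $t$ is thus at most

$$\frac{\lambda^l}{Z}\int_{0<s_1<\dots<s_l<t}e^{-\lambda_0(kt+s_1+\dots+s_l)}\,ds_1\cdots ds_l .$$

Evaluating the integral and summing over lists gives Eq. (6). Stopping at the $l$th annihilation, dropping the exponential and using $n!/k!\le n^l$ gives Eq. (5). It follows that $\mathbb E\,e^{\nu(t)}\le Z^{-1}\exp(en^2\lambda t)$, and Jensen's inequality gives Eq. (7).

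For the last statement, Eq. (5) yields $\mathbb E\,\nu(t)\le Z^{-1}(e^{n^2\lambda t}-1)$, which is the required upper bound. For the lower bound, fix small $\delta,\epsilon>0$. Consider configurations in which one opposite pair has $r^2\le4\alpha t(1-\epsilon)$ and all other separations exceed $\delta$.

While those separations exceed $\delta/2$, Eq. (9) gives $d(r^2)/dt=-4\alpha+O(r)$, with constants depending on $N$ and $\delta$. The pair travels a distance $O(\sqrt t)$ as it shrinks, and the other vortices travel $O(t)$. For small $t$, it therefore annihilates before time $t$. These $n^2$ disjoint sets of configurations have total volume $4\pi\alpha n^2t(1-\epsilon)(1-O(\delta^2))$, of which the initial constraint removes $O(\xi^2)$. Let $\xi$, then $t$, then $\delta$ and $\epsilon$ tend to zero. ∎

## 6. Dressed dipoles

The three-body term in Eq. (10) arises because a passing vortex squeezes a dipole. That squeeze is reversible, so we follow the energy of the dipole instead of its size. Two complications arise: a dipole may exchange a member with the third vortex, and three vortices may form a bound state. One correction term deals with each.

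In this section $N\xi\le1$. Hence $Z^{-1}\le C$ and $N\xi^2\Lambda\le1$. Angle brackets denote integration over independent uniform positions.

### 6.1 Construction

For an opposite pair $P=\{i,j\}$ at separation $r_P$, define its insertion energy

$$\varepsilon_P=U(\text{all except }P)-U(\text{all})=\varphi(x_i-x_j)-\sum_{l\notin P}q_iq_l\,[\varphi(x_i-x_l)-\varphi(x_j-x_l)].$$

Let $T$ be a triple containing both signs. It contains two opposite pairs $P_1,P_2$, at separations $r_1,r_2$, and one like pair, at separation $s$. Put

$$\varepsilon_T=-U(T),\qquad \ell_T=r_1^2+r_2^2-s^2 .$$

The definition of $B$ and the inequality $s\le r_1+r_2$ give

$$\frac{\min(\sigma_{P_1},\sigma_{P_2})}{2B^2}\le e^{\varepsilon_T}\le\frac{B^3r_1r_2}{s},\qquad \sigma_P:=e^{\varphi(x_i-x_j)}. \tag{11}$$

Choose a smooth $g:\mathbb R\to[0,1]$ that equals 1 on $(-\infty,1]$ and 0 on $[2,\infty)$. Define

$$f(\varepsilon)=g\!\left(\frac{e^\varepsilon}{M\xi}\right),\qquad \chi_P=g\!\left(\frac{\sigma_P}{M^2\xi}\right),$$

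$$\Theta_T=g\!\left(\frac{\ell_T}{5\xi^2}\right)[1-f(\varepsilon_T)]\;\mathbf 1\{s\le\tfrac12\min(r_1,r_2)\}.$$

Write $\chi_1,\chi_2$ for $\chi_{P_1},\chi_{P_2}$. The function that we follow is

$$\Phi=\sum_P\chi_Pf(\varepsilon_P)+\sum_T\Psi_T,\qquad \Psi_T=\Theta_T-\chi_1\chi_2f(\varepsilon_T). \tag{12}$$

It has the following properties.

**(a) Support and smoothness.** Call a triple *tight* if its three separations are at most $\rho$. Since $\chi_P\ne0$ implies $r_P\le\rho/2$, the product $\chi_1\chi_2$ vanishes unless $T$ is tight.

Where the indicator in $\Theta_T$ is nonzero, $\ell_T\ge\max(r_1,r_2)^2$. Thus $\Theta_T$ is supported in $r_1,r_2\le\sqrt{10}\,\xi$. On the edge $s=\frac12\min(r_1,r_2)$ of this set, Eq. (11) gives $e^{\varepsilon_T}\le2\sqrt{10}B^3\xi<M\xi$, so $1-f$ vanishes nearby.

Hence $\Phi$ is smooth away from collisions, $\Psi_T$ vanishes unless $T$ is tight, and $\Phi=0$ initially.

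**(b) Exchange.** If $f(\varepsilon_T)\ne0$, Eq. (11) gives $\min(\sigma_{P_1},\sigma_{P_2})\le4B^2M\xi\le M^2\xi$. One of $\chi_1,\chi_2$ then equals 1. Consequently

$$f(\varepsilon_T)\,(\chi_1+\chi_2-\chi_1\chi_2)=f(\varepsilon_T). \tag{13}$$

**(c) Contact.** If $r_1=\xi$, then

$$f(\varepsilon_T)+\Theta_T=1. \tag{14}$$

This is immediate if $f(\varepsilon_T)=1$. Otherwise $e^{\varepsilon_T}>M\xi$, and Eq. (11) gives $s<r_2/8$. Since $|r_2-\xi|\le s$, we have $s\le\xi/7$ and $6\xi/7\le r_2\le8\xi/7$. The indicator and the first factor of $\Theta_T$ then both equal 1.

**(d) Dressing.** For $P\subset T$,

$$\varepsilon_P-\varepsilon_T=-\sum_{l\notin T}q_iq_l[\varphi(x_i-x_l)-\varphi(x_j-x_l)].$$

Fix the positions in $T$, with $r_P\le\rho$, and average over the others. The summands are independent with mean zero, and $|f'|\le C$. By Eq. (4),

$$\langle|f(\varepsilon_P)-f(\varepsilon_T)|^2\rangle\le CN\xi^2\Lambda. \tag{15}$$

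We need one further average. On $\Omega$, the kernel in $e_S$ may be replaced by $K(x)\mathbf 1\{|x|>\xi^2\}$. This kernel is odd, and its square has integral at most $C\Lambda$. Averaging over the vortices that generate the field, with the other positions fixed, gives

$$\langle\mathbf 1_\Omega|e_S(x_i)|^2\rangle\le CN\Lambda. \tag{16}$$

### 6.2 Evolution without friction

The time derivative along Eq. (2) is $\mathcal L_0+\alpha\mathcal L_1$, where

$$\mathcal L_0=\sum_iJE_i\cdot\nabla_i,\qquad \mathcal L_1=\sum_iq_iE_i\cdot\nabla_i .$$

Let $\mathcal L_T$ be the frictionless derivative for the triple $T$ in isolation. An isolated triple conserves $\varepsilon_T$, and an isolated pair conserves $\sigma_P$. Therefore

$$\mathcal L_0\chi_P=\sum_{T\supset P}\mathcal L_T\chi_P .$$

Applying $\mathcal L_T$ to Eq. (13) gives

$$f(\varepsilon_T)\mathcal L_T(\chi_1\chi_2)=f(\varepsilon_T)\mathcal L_T(\chi_1+\chi_2).$$

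Differentiating Eq. (12), we obtain the exact identity

$$\begin{aligned}\mathcal L_0\Phi={}&\sum_P\chi_Pf'(\varepsilon_P)\,\mathcal L_0\varepsilon_P+\sum_T\sum_{P\subset T}[f(\varepsilon_P)-f(\varepsilon_T)]\,\mathcal L_T\chi_P\\&+\sum_T\mathcal L_T\Theta_T+\sum_T\sum_{i\in T}Je_T(x_i)\cdot\nabla_i\Psi_T .\end{aligned} \tag{17}$$

We integrate the absolute value of each sum over $\Omega$.

**First sum.** Let $d_k=q_i[K(x_k-x_i)-K(x_k-x_j)]$ be the field of the dipole $P$ at $x_k$, so that $E_k=e_P(x_k)+d_k$. Since $\mathcal L_0U=0$ and $v\cdot Jv=0$ for any vector $v$,

$$\mathcal L_0\varepsilon_P=\sum_{k\notin P}q_k\,e_P(x_k)\cdot JE_k=\sum_{k\notin P}q_k\,e_P(x_k)\cdot Jd_k .$$

Every term involves a fourth vortex, through $e_P(x_k)$. By Eq. (16), that factor averages to at most $C\sqrt{N\Lambda}$. By Eq. (4), $\int|d_k|\,dx_k\le C\xi\Lambda$. The set $\chi_P\ne0$ has volume at most $C\xi^2$, and there are at most $N^3$ choices of $P$ and $k$. The total is at most $CN^{7/2}\xi^3\Lambda^{3/2}$.

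**Second sum.** For $T=P\cup\{k\}$,

$$|\mathcal L_T\chi_P|\le C\xi^{-1}\,\mathbf 1\{r_P\le\rho\}\,|K(x_i-x_k)-K(x_j-x_k)| .$$

By Eq. (4), its integral is at most $C\xi^2\Lambda$. By Eq. (15), the other factor averages to at most $C\xi\sqrt{N\Lambda}$. The total is again at most $CN^{7/2}\xi^3\Lambda^{3/2}$.

**Third sum.** An isolated triple in the plane conserves its linear and angular impulses, and hence

$$\ell_T=\Big|\sum q_ix_i\Big|^2-\Big(\sum q_i\Big)\sum q_i|x_i|^2 .$$

For a tight triple on the torus, the velocities differ from the planar ones by $O(\xi)$. Thus $\mathcal L_T\ell_T=O(\xi^2)$ and $|\mathcal L_T\Theta_T|\le C$. Tight configurations of a triple have volume at most $C\xi^4$, so the total is at most $CN^3\xi^4$.

**Fourth sum.** Regard $\Psi_T$ as a function of its three separation vectors. Its gradient with respect to each vector $z$ is at most $C/|z|$. The contribution of a tight triple is therefore at most

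$$C\sum_{\{i,j\}\subset T}\frac{|e_T(x_i)-e_T(x_j)|}{|x_i-x_j|}.$$

Since separations exceed $\xi^2$, Eq. (4) bounds the average of this over the other vortices by $CN\Lambda$. The total is at most $CN^4\xi^4\Lambda$.

The last two totals are smaller than the first two. We conclude that

$$\langle\mathbf 1_\Omega|\mathcal L_0\Phi|\rangle\le CN^{7/2}\xi^3\Lambda^{3/2}. \tag{18}$$

### 6.3 Friction

We have $\nabla_i\varepsilon_P=-q_iE_i$ for $i\in P$, and $\nabla_k\varepsilon_P=-q_kd_k$ for $k\notin P$. The contribution of $P$ to $|\mathcal L_1\Phi|$ is thus at most

$$C\,\mathbf 1\{r_P\le\rho\}\Big[\sum_{i\in P}\big(\xi^{-1}|E_i|+|E_i|^2\big)+\sum_{k\notin P}\big(|d_k|^2+|e_P(x_k)||d_k|\big)\Big].$$

On $\Omega$ we have $|E_i|\le C/\xi+|e_P(x_i)|$, and $|d_k|^2$ integrates over $x_k$ to at most $C\Lambda$. By Eqs. (4) and (16), the bracket averages to at most

$$C(\xi^{-2}+N\Lambda+N^{3/2}\xi\Lambda^{3/2})\le C\xi^{-2}.$$

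Each pair therefore contributes at most $C$.

A tight triple with smallest separation $r_{\min}>\xi^2$ contributes at most $C(r_{\min}^{-2}+\sum_{i\in T}|e_T(x_i)|^2)$. This integrates to at most $C(\xi^2\Lambda+N\xi^4\Lambda)$. Summing over pairs and triples,

$$\langle\mathbf 1_\Omega|\mathcal L_1\Phi|\rangle\le C(N^2+N^3\xi^2\Lambda)\le CN^2. \tag{19}$$

### 6.4 Proof of Theorem 2

Let $\tau'\le\tau$ be the exit time from $\Omega$, and put $R=\alpha N^2+N^{7/2}\xi^3\Lambda^{3/2}$. There are three kinds of exit.

**Exits with $\Phi\ge\frac12$.** Initially $\Phi=0$. Markov's inequality, the Lemma and Eqs. (18)–(19) bound the probability of such an exit by time $t$ by

$$2\,\mathbb E\int_0^{\min(t,\tau')}|\dot\Phi|\,ds\le CtR .$$

**Exits of a like pair.** For a like pair $\{i,j\}$ of charge $q$,

$$\dot z=2(qJ+\alpha)K(z)+(J+\alpha q)[e_{\{i,j\}}(x_i)-e_{\{i,j\}}(x_j)].$$

At $|z|=\xi^2$, the first term has inward component at most $C\xi^2$. By the Lemma and Eq. (4), these exits have total probability at most $CtN^3\xi^4\Lambda\le CtR$.

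**Exits of an opposite pair with $\Phi<\frac12$.** We bound $(-\dot r)_+$ using Eq. (9). As in Eq. (10), the terms proportional to $\alpha$ have total flux at most $C\alpha N^2$, because $N\xi\le1$. The remaining part of $(-\dot r)_+$ is at most

$$\sum_{k\notin P}|K(x_i-x_k)-K(x_j-x_k)| .$$

Take one term, and fix the positions in $T=P\cup\{k\}$, with $r_P=\xi$. Over the other positions, consider three events:

1. Some vortex outside $T$ lies within $\rho$ of a member of $T$. This has probability at most $CN\xi^2$.
2. Three vortices outside $T$ form a tight triple. This has probability at most $CN^3\xi^4\le CN\xi^2$.
3. Some $P'\subset T$ has $\chi_{P'}\ne0$ and $|f(\varepsilon_{P'})-f(\varepsilon_T)|>\frac14$. By Eq. (15), this has probability at most $CN\xi^2\Lambda$.

If none occurs, then $\Psi_{T'}=0$ for every $T'\ne T$. All pair terms in $\Phi$ are nonnegative, so Eqs. (13) and (14) give

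$$\Phi\ge(\chi_1+\chi_2)f(\varepsilon_T)-\tfrac12+\Theta_T-\chi_1\chi_2f(\varepsilon_T)=\tfrac12 .$$

The condition $\Phi<\frac12$ thus has probability at most $CN\xi^2\Lambda$, uniformly in the positions in $T$. Without this condition, each term has flux at most $C\xi^2\Lambda$, by Eq. (4). The total flux of these terms is therefore at most

$$CN^3\cdot\xi^2\Lambda\cdot N\xi^2\Lambda\le CN^{7/2}\xi^3\Lambda^{3/2}.$$

By the Lemma, this kind of exit also has probability at most $CtR$. Adding the three contributions proves Eq. (8). ∎

## 7. Experiments

Kim, Kwon and Shin [12] modelled the Seoul experiment with 32 vortices in a disc of radius 76 μm. Their simulations gave an inverse half-life of about $38\,\alpha\ \mathrm{s^{-1}}$, in agreement with the measurements. Inserting $\Gamma_2=\alpha\kappa/L^2$ into Eq. (1), with the same area and $\Gamma_1=0$, gives $31\,\alpha\ \mathrm{s^{-1}}$. The comparison is only indicative, since their figure includes losses at the wall and ours extrapolates the initial rate.

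For their parameters $N\xi\approx0.14$. The friction scale $N^{3/2}\xi^3\Lambda^{3/2}$ of Section 4.3 is about $2\times10^{-4}$, whereas the smallest experimental friction was about $10^{-2}$. This is consistent with the linear dependence on $\alpha$ that they found. Our constants are not optimized, so Eq. (8) is not a numerical prediction for that experiment.

## 8. Outlook

In the dilute point-vortex model, the quadratic term of Eq. (1) is a frictional effect, and loss by stirring is of order at least 7/2. A two-body or three-body law seen in an undamped, dilute condensate with randomly placed vortices would therefore point to physics outside this model, such as interaction with sound.

The results have definite limits. They concern point vortices in a periodic box, so they do not treat the Gross–Pitaevskii equation or drift out of a trap. Theorem 1 covers the whole decay, but Theorem 2 covers only the first annihilation and requires $N\xi\le1$.

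We also do not decide between the exponents 7/2 and 4. Equation (18) adds the energy transfers to a dipole in absolute value. If successive transfers decorrelate, one would expect a further factor $\sqrt N\,\xi$, up to logarithms, and hence a quartic law. Proving that decorrelation for the deterministic motion remains open.
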